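\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exas}[lem]{Examples}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{assumptionfive}{Assumption 5}

\newcommand{\andthen}{\mathbin{\&}}
\newcommand{\instr}{\mathrm{instr}}
\newcommand{\Pred}{\mathrm{Pred}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}[1]{#1^{\mathrm{op}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\PU}{\mathbf{Cstar}_{\mathrm{PU}}}
\newcommand{\CPU}{\mathbf{Cstar}_{\mathrm{CPU}}}
\newcommand{\JB}{\mathbf{JB}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Two Equations for Measurement Instruments]{Two Equations for
Measurement Instruments, in Probabilistic and Quantum Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

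\begin{abstract}
In Jacobs' categorical logic the predicates of an effectus form effect
modules, and measurement is performed by chosen maps called instruments.
He asked under which conditions these maps are uniquely determined.

This paper gives two equations that determine them. In every effectus
with real scalars the equations force the completed space of predicates
on each object to be a JB-algebra. No continuity, spectral property or
bound on the dimension is assumed. If predicates are norm-complete and
observations separate maps, then there is at most one choice of
instruments, given by L\"uders' rule, and a test is side-effect-free
precisely when it is central.

For $C^*$-algebras all isomorphism-invariant choices of instruments are
classified, by continuous positive semidefinite kernels on the unit
interval. Finally, it is shown that no set of equations valid for
L\"uders' rule determines the instruments in every effectus.
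\end{abstract}

\maketitle

\section{Introduction}

The rule for the effect of a measurement on a quantum system goes back to
von Neumann and L\"uders~\cite{Lud51}. In its present form it says that
observing an effect $p$ replaces a later observable $a$ by
$\sqrt{p}\,a\sqrt{p}$. Davies and Lewis~\cite{DL70} placed this rule in a
general theory of instruments, in which one effect can be measured in many
ways. One would like to know what singles out L\"uders' way.

Jacobs~\cite{Jac15} gave this question a categorical form. He showed that
in an \emph{effectus} the maps $X\to 1+1$, the predicates, form an effect
module. He then assumed an instrument for each test, subject to four
coherence requirements, and obtained an operation $p\andthen q$, read as
`test $p$, and then $q$'. For $C^*$-algebras with L\"uders' instruments he
proved that a test has no side-effect if and only if it is central. The
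instruments in this theory are chosen structure. The problem of finding
conditions that make them unique is posed in \cite[Section~7 and
Remark~7.3]{Jac15}.

We answer it with two equations, in which $p^2$ abbreviates
$p\andthen p$:
\[
p\andthen p^\perp = p^\perp\andthen p
\qquad\text{and}\qquad
(p\andthen q)^2\andthen r = p\andthen\big(q^2\andthen(p\andthen r)\big).
\]
The results are as follows.
\begin{enumerate}
\item If an effect module over $[0,1]$ carries such an operation, then its
completion is a JB-algebra (Theorem~\ref{JordanThm}). For norm-complete
modules this is a characterisation, and the operation is unique.

\item The predicate functor of an effectus with real scalars that
satisfies the equations thus lifts from effect modules to JB-algebras. If
predicates are complete and observations separate maps, the instruments
are unique (Theorem~\ref{UniqueThm}). The description of
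side-effect-free tests then extends from $C^*$-algebras to the effectus.

\item The assumptions of~\cite{Jac15} alone leave a lot of freedom. For
$C^*$-algebras the isomorphism-invariant choices of instruments correspond
to the continuous positive semidefinite kernels $K$ on $[0,1]$ with
$K(s,s)=s$ (Theorem~\ref{KernelThm}). L\"uders' kernel $\sqrt{st}$ is the
only one that satisfies the second equation. It is also the only one with
the smallest possible side-effects (Proposition~\ref{SizeProp}).

\item One might hope for equations that give uniqueness in \emph{every}
effectus. There are none (Proposition~\ref{NoGoProp}).
\end{enumerate}

There is a good deal of earlier work. Instruments are unique in Boolean
and commutative effectuses~\cite{CJWW15}. The axioms of Gudder and
Greechie for sequential products~\cite{GG02} do not determine L\"uders'
product~\cite{LW09}. It has been characterised by other axioms for Hilbert
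spaces~\cite{GL08}, for von Neumann algebras~\cite{WW16}, and for von
Neumann and Euclidean Jordan algebras~\cite{vdW18}. In each case the
algebra is given in advance.

Closest to Theorem~\ref{JordanThm} is the work of van de
Wetering~\cite{vdW19}. He derives a Jordan structure from the
Gudder--Greechie axioms, with continuity in finite dimension. In infinite
dimension he uses monotone $\sigma$-completeness, a condition on states,
and the identity $(p\andthen q)^2=p\andthen(q\andthen p)$ for sharp $p,q$,
which is an instance of our second equation. B.~Westerbaan and van de
Wetering~\cite{WvdW21} reconstruct JB-algebras, and in the JBW case unique
assert maps, in directed complete effectuses that have filters,
comprehensions and sequential products. Unlike us, they need not assume
real scalars. These infinite-dimensional arguments depend on a rich supply
of projections, so they do not cover general $C^*$-algebras. The argument
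below uses no projections. A different, order-theoretic characterisation
of all JB-algebras is due to Roelands and Tiersma~\cite{RT25}.

Neither equation is new. The first follows from the Gudder--Greechie
axioms. The second is the fundamental formula of Jordan
theory~\cite{McC04}. It entered effectus theory in B.~Westerbaan's
description of dagger effectuses~\cite[\S215]{Wes18}, a setting in which
uniqueness of assert maps is postulated. What is new here is that the two
equations suffice.

Section~\ref{PrelimSec} collects background and Section~\ref{AssSec}
introduces the equations. The Jordan product is constructed in
Section~\ref{JordanSec}, and uniqueness follows in
Section~\ref{UniqueSec}. Section~\ref{CstarSec} treats $C^*$-algebras, and
Section~\ref{LimitSec} examines the hypotheses.

\section{Preliminaries on effectuses, effect modules, and JB-algebras}
\label{PrelimSec}

We use the notions of~\cite{Jac15}, whose Assumptions 1--4 we refer to by
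number. Composition is written as juxtaposition.

An \emph{effectus} (Assumption~1) is a category with finite coproducts and
a final object $1$, with two properties. The squares
$(g+\id)(\id+f)=(\id+f)(g+\id)$ and $(\id+f)\kappa_1=\kappa_1\id$ are
pullbacks, and the maps
$[\kappa_1,\kappa_2,\kappa_2],[\kappa_2,\kappa_1,\kappa_2]\colon
1+1+1\to1+1$ are jointly monic. The set $\Pred(X)$ of maps $X\to1+1$ is an
effect module over the scalars $\Pred(1)$, and $\Pred$ sends finite
coproducts to products \cite[Proposition~4.6, Lemma~6.1]{Jac15}. An
$n$-\emph{test} $p\colon X\to n\cdot1$ amounts to predicates with
$p_1\ovee\cdots\ovee p_n=1$.

A \emph{choice of instruments} (Assumption~2) gives for each $n$-test $p$
a map $\instr_p\colon X\to n\cdot X$ with $(n\cdot{!})\,\instr_p=p$, such
that the following hold.
\begin{itemize}
\item (Injection) Permuting a test and inserting zeros does the same to
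its instrument.
\item (Cotuple) $\instr_{[p,q]}=\instr_p+\instr_q$, up to the canonical
isomorphism.
\item (Collapse) If some outcomes are merged and their outputs discarded,
it does not matter whether they are merged before or after the instrument
is formed.
\item (Side-effect-free) Every $q\colon X\to n\cdot X$ with $\nabla q=\id$
is the instrument of the test $(n\cdot{!})q$.
\end{itemize}
The \emph{side-effect} of $p$ is $\nabla\,\instr_p$, and $p$ is
\emph{side-effect-free} if this is the identity. A map $f$ is \emph{pure}
if $\instr_q f=(n\cdot f)\,\instr_{qf}$ for all tests $q$. Assumption~3
asks for a symmetric monoidal structure with unit $1$ that distributes
over coproducts. Its coherence maps and tensors of pure maps must be pure,
and the instrument of a weakened test $p\pi_1$ must be
$\instr_p\otimes\id$. Assumption~4 asks for a qubit.

Put $p\andthen q=[q,0]\,\instr_p$. By \cite[Lemma~9.3,
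Proposition~9.4]{Jac15} the map $p\andthen(-)$ preserves $\ovee$ and
scalar multiplication, $1\andthen p=p=p\andthen1$, and
\begin{equation}\label{SumEqn}
[q_1,\ldots,q_n]\,\instr_p=(p_1\andthen q_1)\ovee\cdots\ovee(p_n\andthen q_n).
\end{equation}

An effect module $E$ over $[0,1]$ is the unit interval of an ordered real
vector space $V$ with order unit $1$, not necessarily Archimedean. Maps
that preserve $\ovee$ and scalar multiplication extend to positive linear
maps~\cite{GP98,JM12}. On $V$ we have the seminorm
$\|x\|=\inf\{c>0\mid -c\le x\le c\}$. Write $J(E)$ for the Hausdorff
completion of $V$, ordered by the closure of the image of $V_+$. This is a
complete order unit space. A positive map $f$ extends to it, with norm
$\|f(1)\|$. The image of $E$ is dense in $[0,1]_{J(E)}$, and $E$ is called
\emph{Banach} if $E\to[0,1]_{J(E)}$ is a bijection.

\begin{defi}
An effectus is \emph{real} if it comes with a map of effect monoids from
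$[0,1]$ to its scalars. Then $J(X)=J(\Pred(X))$ defines a contravariant
functor to complete order unit spaces, sending finite coproducts to
products. A real effectus is \emph{separated} if $J$ is faithful, and
\emph{Banach} if each $\Pred(X)$ is Banach.
\end{defi}

An effectus with scalars $[0,1]$ is separated as soon as each map $f$ is
determined by the validity probabilities $qf\omega$, for states $\omega$
and predicates $q$. The probabilistic and quantum examples
of~\cite{Jac15} are all real, separated and Banach. These are the Kleisli
categories of the distribution and Giry monads, and the opposites of the
categories $\PU$ and $\CPU$ of unital $C^*$-algebras with positive,
respectively completely positive, unital maps.

A (unital) \emph{JB-algebra} can be described
\cite[Theorem~1.11]{AS03} as a complete order unit space with a
commutative bilinear product $\circ$ with unit $1$, such that
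\begin{equation}\label{JBEqn}
L_xL_{x\circ x}=L_{x\circ x}L_x
\qquad\text{and}\qquad
-1\le x\le1\ \Longrightarrow\ 0\le x\circ x\le1 .
\end{equation}
Here $L_xy=x\circ y$. The first condition is the Jordan identity, and it
implies that the subalgebra generated by $1$ and one element is
associative. An example is the self-adjoint part of a $C^*$-algebra, with
$x\circ y=\frac12(xy+yx)$. We use the following standard facts
\cite{AS03,HOS84}.
\begin{itemize}
\item The operator $U_x=2L_x^2-L_{x\circ x}$ is positive, and
$U_{U_xy}=U_xU_yU_x$. In a $C^*$-algebra $U_xy=xyx$.
\item Positive elements have unique positive square roots.
\item An element $z$ is \emph{central} if $L_z$ commutes with every $L_x$.
The centre is a closed subalgebra, and $U_{\sqrt z}=L_z$ for central
$z\ge0$. A JB-algebra that equals its centre is an algebra
$C(\Omega,\mathbb R)$ of continuous functions on a compact space.
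\item Positive unital maps satisfy Kadison's inequality
$f(x\circ x)\ge f(x)\circ f(x)$~\cite{RY82}. In particular the product is
determined by the order and the unit.
\end{itemize}
We write $\JB$ for the category of JB-algebras and positive unital maps.
The next lemma is the Jordan version of \cite[Lemma~8.3]{Jac15}.

\begin{lem}\label{CentreLem}
If positive maps $f_1,\ldots,f_n$ on a JB-algebra $J$ add up to the
identity, then each $f_i(1)$ is central and $f_i=L_{f_i(1)}$.
\end{lem}

\begin{proof}
The map $T\colon J^n\to J$ given by $T(y)=\sum_if_i(y_i)$ is positive and
unital. Kadison's inequality is an equality at $\Delta x=(x,\ldots,x)$.
Applying it to $t\,\Delta x+y$ for all real $t$ gives
$T(\Delta x\circ y)=x\circ T(y)$. So $f_i$ commutes with every $L_x$, and
$f_i(x)=f_iL_x1=x\circ f_i(1)$.
\end{proof}

\section{Two equations for instruments}\label{AssSec}

We add one assumption to the four of~\cite{Jac15}. It only presupposes
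the first two, so no tensors are involved.

\begin{assumptionfive}
For all predicates $p,q,r$ on the same object, with $p^2=p\andthen p$,
\begin{itemize}
\item (First kind)\quad $p\andthen p^\perp=p^\perp\andthen p$;
\item (Fundamental)\quad
$(p\andthen q)^2\andthen r=p\andthen\big(q^2\andthen(p\andthen r)\big)$.
\end{itemize}
\end{assumptionfive}

By~\eqref{SumEqn} the first equation is equivalent to
$p\,\nabla\,\instr_p=p$. So the side-effect of $p$ does not change the
probability of $p$ itself, which is what is called a measurement of the
first kind~\cite{BLM96}. We call a predicate a \emph{square} if it is of
the form $r^2$.

\begin{exas}\label{AssEx}
\leavevmode
\begin{enumerate}
\item For sets, and for the distribution and Giry monads, $p\andthen q$ is
the pointwise product. Both equations hold.

\item For $C^*$-algebras with L\"uders' instruments
$p\andthen q=\sqrt p\,q\sqrt p$. Both sides of (First kind) are $p-pp$.
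Both sides of (Fundamental) are $crc$, where $c=\sqrt p\,q\sqrt p$.

\item The category $\op{\JB}$ is an effectus, by the same verification as
for $C^*$-algebras in \cite[Example~4.7]{Jac15}. It is real, separated and
Banach. Its \emph{L\"uders instruments} are
\begin{equation}\label{LudersEqn}
(x_1,\ldots,x_n)\longmapsto\textstyle\sum_iU_{\sqrt{p_i}}\,x_i .
\end{equation}
They satisfy (Side-effect-free) by Lemma~\ref{CentreLem}, and the other
three requirements directly. Both sides of (First kind) are $p-p\circ p$,
and (Fundamental) is the identity
$U_{U_{\sqrt p}q}=U_{\sqrt p}U_qU_{\sqrt p}$.
\end{enumerate}
\end{exas}

\section{The Jordan structure on predicates}\label{JordanSec}

The last example turns out to be typical. This can be shown one object at
a time.

\begin{theorem}\label{JordanThm}
Let $E$ be an effect module over $[0,1]$ with a binary operation
$\andthen$. Suppose that each $p\andthen(-)$ preserves $\ovee$ and scalar
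multiplication, that $1\andthen p=p=p\andthen1$, and that (First kind) and
(Fundamental) hold. Then $J(E)$ is a JB-algebra, and in this algebra
\[
p^2\andthen q=U_p\,q\qquad\text{for all }p,q\in E .
\]
If $p$ is a square, then $p\andthen q=U_{\sqrt p}\,q$. If $E$ is Banach,
then every $p$ is a square.
\end{theorem}

Differentiating the fundamental formula is a familiar technique. The
difficulty is that $p\andthen q$ is not assumed to depend on $p$ in any
regular way, so that there is at first nothing to differentiate.

We fix notation for the proof. Let $E=[0,1]_V$ and $J=J(E)$. Write $A_p$
for the positive linear extension of $p\andthen(-)$, both to $V$ and to
$J$, and put
\[
S(p)=p\andthen p,\qquad Q_p=A_{S(p)} .
\]
Subscripts and arguments of $S$ are always elements of $V$. Equations,
inequalities and limits are read in $J$, or in the bounded operators on
$J$ with the operator norm. In the Banach case simply $V=J$.

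We have $\|A_p\|=\|p\|\le1$ and $\|S(p)\|\le\|p\|^2$. The equation
(Fundamental) and its case $q=1$ say
\begin{equation}\label{FundEqn}
Q_{A_pq}=A_pQ_qA_p,\qquad Q_p=A_p^2 .
\end{equation}
From (First kind) we get
\begin{equation}\label{KindEqn}
S(1-p)=1-2p+S(p),\qquad
(A_p+A_{1-p})x=x\ \text{ for }x\in\mathrm{span}\{1,p\}.
\end{equation}
Now let $a,b\in E$, and put $r=1-a$ and $q=1-b$. Then
$A_rq=1-(a+A_rb)$. Evaluating~\eqref{FundEqn} at $1$ gives
$S(A_rq)=A_rS(q)-A_rQ_qa$. We expand $S(A_rq)$ and $S(q)$
by~\eqref{KindEqn}. The terms $2A_rb$ cancel, and what remains is
\begin{equation}\label{KeyEqn}
A_rQ_q\,a=a+A_rS(b)-S(a+A_rb).
\end{equation}
The last two terms are of second order in $a$ and $b$. This is the source
of regularity.

\begin{lem}\label{LipLem}
For all $q\in E$ one has $\|Q_q-\id\|\le44\,\|1-q\|$.
\end{lem}

\begin{proof}
If $\|1-q\|>1/22$, the bound $\|Q_q-\id\|\le2$ suffices. So let
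$\|1-q\|\le\varepsilon$ with $0<\varepsilon\le1/22$. Take $x\in V$ with
$\frac12(1+x)\in E$. Such elements are dense in the unit ball of $J$. Put
$a=\frac\varepsilon2(1+x)$, $r=1-a$ and $b=1-q$.

Both $A_rS(b)$ and $S(a+A_rb)$ lie between $0$ and $4\varepsilon^2$, so
\eqref{KeyEqn} gives $\|A_rQ_qa-a\|\le4\varepsilon^2$. Also
$(1-\varepsilon)^3\le A_rQ_q1\le1$. Since $x=2a/\varepsilon-1$ we obtain
\[
\|A_rQ_qx-x\|\le11\varepsilon .
\]
As $A_rQ_q=A_rA_qA_q$ is a product of contractions, it follows that
$\|A_qx\|\ge\|x\|-11\varepsilon$. Hence $\|A_qy\|\ge\frac12\|y\|$ for all
$y\in J$.

This last bound holds for every effect within $\varepsilon$ of $1$, so it
holds for $r$ too. Since $x\in\mathrm{span}\{1,a\}$, we have
$\|A_rx-x\|=\|A_ax\|\le\varepsilon$ by~\eqref{KindEqn}. Therefore
\[
\|Q_qx-x\|\le2\,\|A_rQ_qx-A_rx\|\le24\varepsilon .\qedhere
\]
\end{proof}

\begin{lem}\label{HomLem}
For $\lambda\in[0,1]$ and $p\in E$ one has $Q_{\lambda p}=\lambda^2Q_p$.
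\end{lem}

\begin{proof}
We may assume $0<\lambda<1$. The operator $R=\lambda^{-2}Q_{\lambda1}$ is
positive and unital. By~\eqref{FundEqn} we have
$Q_{\lambda p}=\lambda^2A_pRA_p$ for all $p$, so it suffices to prove
$R=\id$.

Let $x\in E$. For $0<\varepsilon\le1$ put $p=S(1-\varepsilon x)$ and
$x_\varepsilon=(1-p)/2\varepsilon\in V_+$. As $\varepsilon\to0$ we have
$x_\varepsilon\to x$ by~\eqref{KindEqn}, and
$A_p=Q_{1-\varepsilon x}\to\id$ by Lemma~\ref{LipLem}. Put $y=\lambda p$.
The operators $\lambda A_pR$ and $A_y$ both send $1$ to $y$, and both send
$y$ to $Q_y1=S(y)$. So they agree on
$x_\varepsilon\in\mathrm{span}\{1,y\}$, and~\eqref{KindEqn} gives
\[
x_\varepsilon-\lambda A_pRx_\varepsilon=A_{1-y}x_\varepsilon\ge0 .
\]
In the limit $x-\lambda Rx\ge0$. Thus $R'=(\id-\lambda R)/(1-\lambda)$ is
positive and unital. For a pure state $\omega$ of $J$, the equation
$\omega=\lambda\,\omega R+(1-\lambda)\,\omega R'$ forces
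$\omega R=\omega$. Pure states separate points, so $R=\id$.
\end{proof}

We can now define $Q_y=c^2Q_{y/c}$ and $S(y)=Q_y1$ for all $y\in V_+$,
using any $c>0$ with $y/c\in E$. The formula $Q_{A_py}=A_pQ_yA_p$ remains
valid for $p\in E$. Applying Lemma~\ref{LipLem} to $y/(1+\delta)$, where
$\delta$ decreases to $\|1-y\|$, gives
\begin{equation}\label{LipEqn}
\|Q_y-\id\|\le200\,\|1-y\|\qquad\text{for }y\in V_+\text{ with }\|1-y\|<1.
\end{equation}

\begin{lem}\label{ContLem}
The map $S\colon V_+\to J$ is continuous.
\end{lem}

\begin{proof}
For $x\in V_+$ and small $\varepsilon>0$ we have
$\varepsilon^2S(x)=S(1-\varepsilon x)-1+2\varepsilon x$. So it suffices to
show that $y\mapsto Q_y$ is continuous at each $p\in E$ with
$\|1-p\|\le1/100$.

For such $p$ we have $\|A_p^2-\id\|\le\frac12$. Hence $A_p$ is invertible
on $J$, with $\|A_p^{-1}\|\le2$. The element $w=A_p^{-1}1$ satisfies
$\|w-1\|=\|A_p^{-1}(1-p)\|\le1/50$, so there are $q_n\in E$ with
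$2q_n\to w$. Then $A_p(2q_n)\to1$, and~\eqref{LipEqn} gives
$4A_pQ_{q_n}A_p=Q_{A_p(2q_n)}\to\id$. Thus $4Q_{q_n}\to A_p^{-2}$.

Let $y\in V_+$ with $\|y-p\|<\frac12$, and put
$y_n=4A_{S(q_n)}A_py\in V_+$. Then $y_n\to A_p^{-1}y$, and
\[
Q_{y_n}=16\,Q_{q_n}A_pQ_yA_pQ_{q_n}\longrightarrow A_p^{-1}Q_yA_p^{-1}.
\]
Since $\|A_p^{-1}y-1\|\le2\|y-p\|<1$, the estimate~\eqref{LipEqn} yields
$\|A_p^{-1}Q_yA_p^{-1}-\id\|\le400\|y-p\|$. Multiplying by $A_p$ on both
sides gives $\|Q_y-Q_p\|\le400\|y-p\|$.
\end{proof}

\begin{lem}\label{ProductLem}
There is a bounded commutative bilinear product $\circ$ on $J$ with unit
$1$, such that $S(x)=x\circ x$ for $x\in V_+$, and
\begin{equation}\label{DiffEqn}
Q_{1-\varepsilon z}\,y=y-2\varepsilon\,z\circ y+o(\varepsilon)
\qquad\text{as }\varepsilon\downarrow0,\text{ for }z\in E,\ y\in J .
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{KindEqn} we have $a=A_ra+S(a)$, so~\eqref{KeyEqn} can be written
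as
\[
S(a+A_rb)-S(a)=A_r\big(S(b)+(\id-Q_{1-b})a\big).
\]
Fix $x,z\in E$, and take $r=S(1-\frac\varepsilon2x)$ and
$b=\varepsilon z$. Then $a=1-r=\varepsilon x_\varepsilon$, where
$x_\varepsilon\in V_+$ converges to $x$. Also $A_r\to\id$. The operators
$D_\varepsilon=(\id-Q_{1-\varepsilon z})/\varepsilon$ have norm at most
$44\|z\|$. Dividing by $\varepsilon^2$ gives
\[
S(x_\varepsilon+A_rz)-S(x_\varepsilon)
=A_r\big(S(z)+D_\varepsilon x_\varepsilon\big).
\]
By Lemma~\ref{ContLem} we may pass to the limit, and find
\[
\lim_{\varepsilon\downarrow0}D_\varepsilon x=S(x+z)-S(x)-S(z).
\]
By scaling this holds for all $x,z\in V_+$. Call the common value
$2\,x\circ z$.

The left side is additive and positively homogeneous in $x$, with norm at
most $44\|x\|\|z\|$. The right side is symmetric in $x$ and $z$. So
$\circ$ extends to a bounded symmetric bilinear map on $V$, and then on
$J$. The expansion~\eqref{DiffEqn} extends to all $y\in J$ because the
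$D_\varepsilon$ are uniformly bounded. Taking $z=x$ gives
$x\circ x=S(x)$. Finally
$Q_{1-\varepsilon z}1=1-2\varepsilon z+O(\varepsilon^2)$ shows
$z\circ1=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{JordanThm}]
Evaluating~\eqref{FundEqn} at $1$ gives, for $p,q\in E$,
\begin{equation}\label{QuadEqn}
(A_pq)\circ(A_pq)=A_pQ_q\,p .
\end{equation}
Let $z\in E$. First take $p=S(1-\varepsilon z)$, so that
$A_p=Q_{1-\varepsilon z}$ and $p=1-2\varepsilon z+O(\varepsilon^2)$.
By~\eqref{DiffEqn}, the terms of order $\varepsilon$ in~\eqref{QuadEqn}
say that $-4\,q\circ(z\circ q)=-2\,z\circ(q\circ q)-2\,Q_qz$. As $E$ spans
a dense subspace,
\begin{equation}\label{UEqn}
Q_q=2L_q^2-L_{q\circ q}=U_q .
\end{equation}
Next keep $p$ fixed and take $q=1-\varepsilon z$. Now the terms of order
$\varepsilon$ say that $p\circ A_pz=A_p(p\circ z)$. So $L_p$ commutes with
$A_p$. Hence it commutes with $A_p^2=2L_p^2-L_{p\circ p}$, and thus with
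$L_{p\circ p}$. This is the Jordan identity for $p\in E$. It extends to
$[0,1]_J$ by density, and to $J$ because it is polynomial and $[0,1]_J$
has interior points.

It remains to check the second condition in~\eqref{JBEqn}. By density we
may take $x=2p-1$ with $p\in E$. We compute in the associative subalgebra
generated by $1$ and $p$, writing its product as juxtaposition. The
elements $1$, $p$, $1-p$ and $p(1-p)=p\andthen p^\perp$ are positive. The
positive operators $Q_p$ and $Q_{1-p}$ act on this subalgebra as
multiplication by $p^2$ and $(1-p)^2$, by~\eqref{UEqn}. So all elements
$p^k(1-p)^l$ are positive. In particular $x\circ x=1-4p(1-p)\le1$. The
Bernstein identity
\[
(2p-1)^2+\frac4n\,p(1-p)
=\sum_{k=0}^n\binom nk\Big(\frac{2k}n-1\Big)^2p^k(1-p)^{n-k}\ \ge\ 0
\]
gives $x\circ x\ge0$ as $n\to\infty$. So $J$ is a JB-algebra, and
\eqref{UEqn} is the formula $p^2\andthen q=U_pq$.

If $p=r\andthen r$ with $r\in E$, then $r=\sqrt p$ in $J$, so that
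$A_p=Q_r=U_{\sqrt p}$. If $E$ is Banach, then $\sqrt p$ lies in $E$, and
$\sqrt p\andthen\sqrt p=\sqrt p\circ\sqrt p=p$.
\end{proof}

Together with Example~\ref{AssEx}\,(3) this gives a characterisation.

\begin{cor}
A Banach effect module carries an operation as in
Theorem~\ref{JordanThm} if and only if it is the unit interval of a
JB-algebra. The operation is then unique, namely
$p\andthen q=U_{\sqrt p}\,q$.
\end{cor}

\begin{rem}
For non-squares the formula can fail. Let $E$ consist of the polynomial
functions $[-1,1]\to[0,1]$. Put $p\andthen q=pq$, except that
$(p\andthen q)(t)=p(t)q(-t)$ for the one polynomial
$p(t)=\frac12(1+t^2)$. As this $p$ is even and not a square, both
equations still hold.
\end{rem}

\section{Uniqueness of instruments}\label{UniqueSec}

We now return to categories.

\begin{theorem}\label{UniqueThm}
Let $\B$ be a real effectus with a choice of instruments that satisfies
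Assumption~5.
\begin{enumerate}
\item Each $J(X)$ is a JB-algebra, so that $J$ is a functor
$\B\to\op{\JB}$ that preserves finite coproducts.
\item If every predicate is a square, which is automatic when $\B$ is
Banach, then $J$ sends each instrument to the L\"uders
instrument~\eqref{LudersEqn}.
\item If $\B$ is separated, then it has at most one choice of instruments
that satisfies Assumption~5 and makes every predicate a square.
\end{enumerate}
In particular, a separated Banach effectus has at most one choice of
instruments satisfying Assumption~5.
\end{theorem}

\begin{proof}
Theorem~\ref{JordanThm} applies to each $\Pred(X)$, which gives~(1). It
also gives~(2): by~\eqref{SumEqn} the map
$J(\instr_p)\colon J(X)^n\to J(X)$ agrees with~\eqref{LudersEqn} on tuples
of predicates, and these span a dense subspace. For~(3), the Jordan
product of $J(X)$ is determined by its order and unit, so it does not
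depend on the instruments. By~(2), two choices have the same image under
the faithful functor $J$.
\end{proof}

Thus in a separated Banach effectus, having instruments of this kind is a
property of the category. Every JB-algebra occurs, by
Example~\ref{AssEx}\,(3). The results on side-effects in
\cite[Corollaries~8.4 and~8.7]{Jac15} also carry over.

\begin{cor}\label{SefCor}
Consider a separated real effectus with instruments that satisfy
Assumption~5, in which every predicate is a square.
\begin{enumerate}
\item A test $p$ on $X$ is side-effect-free if and only if each $p_i$ is
central in $J(X)$.
\item All tests on $X$ are side-effect-free if and only if
$J(X)\cong C(\Omega,\mathbb R)$ for a compact Hausdorff space $\Omega$.
\item A map $f$ is pure if and only if $J(f)$ preserves the Jordan
product.
\end{enumerate}
\end{cor}

\begin{proof}
The functor $J$ sends the side-effect of $p$ to $\sum_iU_{\sqrt{p_i}}$. If
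this is the identity, the $p_i$ are central by Lemma~\ref{CentreLem}. If
they are central, the sum is $\sum_iL_{p_i}=\id$. This proves~(1), and~(2)
follows because predicates span a dense subspace. If $f$ is pure, then
$(q\andthen q)f=qf\andthen qf$, so $J(f)$ preserves squares and hence
products. Conversely, a unital Jordan homomorphism preserves square roots
and $U$, so it commutes with~\eqref{LudersEqn}.
\end{proof}

Point~(3) settles a question raised after \cite[Proposition~8.11]{Jac15}.
Pure maps in $\PU$ need not be $*$-homomorphisms, as matrix transposition
shows. In $\CPU$ they must be, see Corollary~\ref{KernelCor}.

\section{Instruments for $C^*$-algebras}\label{CstarSec}

This section determines how much freedom there is without Assumption~5.
Let $\mathbf C$ be either $\PU$ or $\CPU$. We write maps in the direction
of $\mathbf C$. By~\eqref{SumEqn}, a choice of instruments on
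$\op{\mathbf C}$ has the form
\[
\instr_p(a_1,\ldots,a_n)=\textstyle\sum_i\Phi_{p_i}(a_i),
\]
for positive maps $\Phi_p$ with $\Phi_p(1)=p$. A map $f$ is pure if and
only if $f\Phi_p=\Phi_{f(p)}f$ for all effects $p$.

We call a choice \emph{invariant} if $*$-isomorphisms are pure. This
follows from (Cotuple) if that property is required of all coproduct
diagrams, since an isomorphism $X\to Y$ exhibits $Y$ as a coproduct of $X$
and $0$.

\begin{lem}\label{NaturalLem}
For an invariant choice, all unital $*$-homomorphisms are pure, and
$\Phi_p(a)$ is norm-continuous in $p$.
\end{lem}

\begin{proof}
By (Cotuple) and invariance, the projection of an algebra onto a direct
summand is pure. Given a unital $*$-homomorphism $f\colon A\to D$, let $B$
be the $C^*$-algebra of sequences in $A\oplus D$ that converge to a point
on the graph of $f$. Each coordinate map $B\to A$ or $B\to D$ is the
projection onto a direct summand. For $a\in A$ let $\tilde a\in B$ be the
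constant sequence $(a,f(a))$. Then $\Phi_{\tilde p}(\tilde a)$ is the
constant sequence $\big(\Phi_p(a),\Phi_{f(p)}(f(a))\big)$. It belongs to
$B$, so this pair lies on the graph of $f$. Hence $f$ is pure.

Now let $p_n\to p$ be effects in $A$. They form an effect in the algebra
of convergent sequences in $A$. The coordinate maps and the limit map of
this algebra are pure, by the first part. So $\Phi_{p_n}(a)\to\Phi_p(a)$.
\end{proof}

A function $K\colon[0,1]^2\to\C$ is a positive semidefinite kernel if all
matrices $(K(s_i,s_j))_{i,j}$ are positive. Suppose $K$ is continuous,
with $K(s,s)=s$. Then $K$ is the Gram kernel of a continuous curve in a
separable Hilbert space. So $K(s,t)=\sum_kf_k(s)\overline{f_k(t)}$ for
continuous functions $f_k$, and $\sum_k|f_k(s)|^2=s$ converges uniformly
by Dini's theorem. Put
\[
\Phi^K_p(a)=\textstyle\sum_kf_k(p)\,a\,f_k(p)^* .
\]
The series converges in norm, uniformly in $p$. So $\Phi^K_p$ is
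completely positive, sends $1$ to $p$, depends continuously on $p$, and
commutes with unital $*$-homomorphisms. If $p=\sum_is_ie_i$, with nonzero
orthogonal projections $e_i$ that add up to $1$, then
\begin{equation}\label{SchurEqn}
\Phi^K_p(a)=\textstyle\sum_{i,j}K(s_i,s_j)\,e_iae_j .
\end{equation}
Every $C^*$-algebra embeds in some $\mathcal B(H)$, where such $p$ are
dense among the effects. So $\Phi^K$ depends only on $K$.

\begin{theorem}\label{KernelThm}
The assignment $K\mapsto\Phi^K$ is a bijection between
\begin{itemize}
\item continuous positive semidefinite kernels $K$ on $[0,1]$ with
$K(s,s)=s$, and
\item invariant choices of instruments on $\op{\mathbf C}$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\Phi^K$ the properties (Injection), (Cotuple) and (Collapse) are
immediate. For central $p$ we have $\Phi^K_p(a)=pa$, so (Side-effect-free)
follows from Lemma~\ref{CentreLem}. The kernel can be recovered
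from~\eqref{SchurEqn} in $M_2$, so the assignment is injective.

Let $\Phi$ be any invariant choice. We use Lemma~\ref{NaturalLem}
throughout. If a self-adjoint $a$ commutes with $p$, then
\begin{equation}\label{CommEqn}
\Phi_p(a)=pa .
\end{equation}
Indeed, this may be computed in the commutative subalgebra generated by
$1$, $p$ and $a$, and tested on its characters. It is true in $\C$.

In $M_2$ the map $\Phi_{\mathrm{diag}(s,t)}$ commutes with conjugation by
diagonal unitaries. So it sends the matrix unit $e_{12}$ to a multiple
$K(s,t)e_{12}$. The function $K$ is continuous, and $K(s,s)=s$
by~\eqref{CommEqn}.

We claim that $\Phi_p$ is given by~\eqref{SchurEqn} whenever
$p=\sum_{i=1}^ns_ie_i$ is as above. We may embed the algebra in
$\mathcal B(H)$ in such a way that all spaces $e_iH$ have the same
dimension. On $e_i\mathcal B(H)e_i$ the claim follows
from~\eqref{CommEqn}. For $i\ne j$ the space $e_i\mathcal B(H)e_j$ is
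spanned by the elements $v$ with $vv^*=e_i$ and $v^*v=e_j$, because every
operator is a linear combination of unitaries. For each such $v$ there is
a unital $*$-homomorphism $M_2\oplus\C^{n-2}\to\mathcal B(H)$ that sends
$(e_{12},0)$ to $v$ and
$\big(\mathrm{diag}(s_i,s_j),(s_k)_{k\ne i,j}\big)$ to $p$. Hence
$\Phi_p(v)=K(s_i,s_j)v$, which proves the claim.

Take $p=\mathrm{diag}(s_1,\ldots,s_n)$ in $M_n$, and apply $\Phi_p$ to the
matrix whose entries are all $1$. This shows that $K$ is positive
semidefinite. Finally, $\Phi$ and $\Phi^K$ agree on $\mathcal B(H)$ by
continuity, and then on every $C^*$-algebra by embedding.
\end{proof}

L\"uders' rule has kernel $\sqrt{st}$. The twisted products
of~\cite{LW09} have kernels $s^{1/2+i\theta}t^{1/2-i\theta}$. Another
example is $\min(s,t)$. For an effect with finite spectrum it draws a
threshold uniformly from $[0,1]$, and measures sharply whether $p$ exceeds
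it.

\begin{cor}\label{KernelCor}
\leavevmode
\begin{enumerate}
\item Every invariant choice satisfies (First kind). Only L\"uders' choice
satisfies (Fundamental).
\item For every invariant choice on $\op{\CPU}$ the pure maps are the
unital $*$-homomorphisms, and Assumptions~3 and~4 hold.
\end{enumerate}
\end{cor}

\begin{proof}
Point~(1) follows from~\eqref{CommEqn} and Theorem~\ref{UniqueThm}. A pure
map satisfies $f(pp)=f(p)f(p)$ for all effects $p$, by~\eqref{CommEqn}. If
it is completely positive, it is then multiplicative~\cite{Choi74}. The
converse is Lemma~\ref{NaturalLem}. So pure maps are closed under the
minimal tensor product, and clearly
$\Phi^K_{p\otimes1}=\Phi^K_p\otimes\id$. This gives Assumption~3. The only
instrument in Assumption~4 is that of a projection $e$. Since
$K(0,t)=K(t,0)=0$, we have $\Phi^K_e(a)=eae$ for every $K$.
\end{proof}

That L\"uders' instrument disturbs least is a familiar theme, see for
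instance~\cite{HM13}. For predicates it can be turned into a sharp,
quantitative form of \cite[Corollary~8.4]{Jac15}. For an effect $p\in A$
let
\[
\delta(p)=\sup_\pi\ \mathrm{diam}\ \mathrm{sp}\,\pi(\arcsin\sqrt p),
\]
where $\pi$ ranges over the irreducible representations of $A$. This angle
vanishes precisely when $p$ is central.

\begin{prop}\label{SizeProp}
If $\Phi,\Psi\colon A\to A$ are positive, with $\Phi(1)=p$ and
$\Psi(1)=1-p$, then
\[
\|\id-(\Phi+\Psi)\|\ \ge\ 1-\cos\delta(p).
\]
L\"uders' instrument gives equality. It is the only invariant choice that
gives equality for all $p$.
\end{prop}

\begin{proof}
Fix $\pi$, and let $\alpha\le\beta$ be the extreme points of the spectrum
of $\pi(\arcsin\sqrt p)$.

For the lower bound we may assume $\alpha<\beta$. Take orthonormal
approximate eigenvectors $\xi,\eta$ for these two points. For a unitary
$a$ we have
\[
|\langle\pi\Phi(a)\xi,\eta\rangle|
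\le\|\pi(\sqrt p)\xi\|\,\|\pi(\sqrt p)\eta\|,
\]
because $\Phi$ is completely positive on the commutative algebra generated
by $a$. By the Russo--Dye theorem this holds whenever $\|a\|\le1$. There
is a similar bound for $\Psi$. The two bounds add up to approximately
$\sin\alpha\sin\beta+\cos\alpha\cos\beta=\cos(\beta-\alpha)$. By
Kaplansky's density theorem there is an $a$ with $\|a\|\le1$ and
$\langle\pi(a)\xi,\eta\rangle$ arbitrarily close to $1$. This proves the
inequality.

For L\"uders' instrument put $u=\sqrt{1-p}+i\sqrt p$. Then
\[
a-\sqrt p\,a\sqrt p-\sqrt{1-p}\,a\sqrt{1-p}=\tfrac12\,[u^*,[u,a]] .
\]
The spectrum of the unitary $\pi(u)$ lies in an arc of angle
$\beta-\alpha$, and so in a disc of radius $\sin\frac{\beta-\alpha}2$.
Hence the commutators with $\pi(u)$ and $\pi(u^*)$ have norm at most twice
this radius. The image under $\pi$ of the right side thus has norm at most
$2\sin^2\frac{\beta-\alpha}2\,\|a\|=(1-\cos(\beta-\alpha))\|a\|$. Taking
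the supremum over $\pi$ gives equality.

Suppose $\Phi^K$ gives equality for $p=\mathrm{diag}(s,t)$. Evaluating at
$e_{12}$ yields
\[
\mathrm{Re}\,K(s,t)+\mathrm{Re}\,K(1-s,1-t)\ge\sqrt{st}+\sqrt{(1-s)(1-t)} .
\]
Since $|K(s,t)|\le\sqrt{st}$ for all $s,t$, this forces
$K(s,t)=\sqrt{st}$.
\end{proof}

\section{Limits to uniqueness}\label{LimitSec}

The strongest conceivable form of Theorem~\ref{UniqueThm} would have no
hypotheses on the effectus, at the cost of more equations. This form is
false. By a \emph{conditional equation} we mean a universally quantified
implication between equations of maps. The maps are built from variables
by composition, the coproduct, final and monoidal structure, and
instruments.

\begin{prop}\label{NoGoProp}
There is an effectus with two different choices of instruments, each of
which satisfies Assumptions~2--4 and every conditional equation that holds
for L\"uders' instruments in $\op{\CPU}$.
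\end{prop}

\begin{proof}
Let $F\subseteq\mathbb R$ be the field generated by the square roots of
the positive rationals. As objects take the finite direct sums of matrix
algebras, with their bases of matrix units. As maps take the unital linear
maps $f$ with three properties:
\begin{itemize}
\item the coefficients of $f$ in these bases lie in $F$;
\item $f$ sends diagonal matrices to diagonal matrices, with rational
coefficients;
\item for each automorphism $\sigma$ of $F$, the map $\sigma(f)$ obtained
by applying $\sigma$ to the coefficients is completely positive.
\end{itemize}
The opposite category $\B_0$ is a subcategory of $\op{\CPU}$, closed under
the coproduct, final and monoidal structure. It is an effectus, because
the mediating maps for the pullbacks are assembled from blocks of the
given maps. It contains the qubit of \cite[Section~11]{Jac15}.

The predicates in $\B_0$ are the diagonal effects $p$ with rational
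entries. For these, $\sigma$ turns $\sqrt p\,(-)\sqrt p$ into
$\sigma(\sqrt p)\,(-)\,\sigma(\sqrt p)$, which is completely positive. So
$\B_0$ contains the L\"uders instruments of its tests. It therefore
inherits Assumption~2 and all conditional equations. By the multiplicative
domain theorem~\cite{Choi74}, a map of $\B_0$ is pure precisely when it is
multiplicative on diagonal matrices. Such maps are closed under tensors,
so Assumption~3 holds as well.

Now choose $\sigma$ with $\sigma(\sqrt2)=-\sqrt2$. It defines an
automorphism of $\B_0$ that fixes all objects and tests, and preserves the
coproduct, monoidal and qubit structure. So $p\mapsto\sigma(\instr_p)$ is
a second choice with the same properties. The two choices differ at
$p=\mathrm{diag}(1,\frac12)$.
\end{proof}

In the final statement of Theorem~\ref{UniqueThm} neither equation can be
omitted, nor can separation or real scalars.

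\begin{exas}
\leavevmode
\begin{enumerate}
\item Without (Fundamental) every kernel is possible, by
Corollary~\ref{KernelCor}.

\item To omit (First kind), take finite-dimensional $C^*$-algebras with
completely positive unital maps. On each matrix block, with normalised
trace $\tau$, put $\Phi_p=\lambda\,\id$ if $p=\lambda1$, and
$\Phi_p(a)=\tau(a)p$ otherwise. This is a choice of instruments, different
from L\"uders' choice. For scalar $p$, (Fundamental) holds by homogeneity.
For other $p$ both sides equal $\tau(p)\tau(q)^2\tau(r)\,p$.

\item To omit separation, take finite direct sums of matrix algebras, with
the completely positive unital maps that preserve diagonal matrices. The
opposite category is a real Banach effectus, and it contains the
instruments of every kernel $K$. Its predicates are diagonal, so
$p\andthen q=pq$ and Assumption~5 holds for every $K$.

\item To omit real scalars, let $X=\{+,-\}^2$. A \emph{half} of $X$ is one
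of the four two-element subsets on which a coordinate is constant. Call
$\emptyset$, $X$ and the halves \emph{admissible}, and also both subsets
of $1$. Take the finite disjoint unions of copies of $X$ and $1$, where a
subset is admissible if it is so in each summand. Take the functions under
which admissible sets have admissible preimages. Admissible sets are
closed under complements and disjoint unions, so this is an effectus. Its
scalars are $\{0,1\}$, and its maps are determined by validity.

Fix one of the two diagonals of $X$, and let $x_p$ be its unique point in
the half $p$. If a test on $X$ contains halves, let its instrument send
the points of $p_i$ to $\kappa_i(x_{p_i})$. The other tests on $X$ and $1$
have coprojections as instruments, and (Cotuple) determines the rest.
Property (Side-effect-free) holds because every side-effect-free map
$X\to n\cdot X$ is a coprojection: singletons in $X$ are not admissible.

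For a half $p$, the predicate $p\andthen q$ is $p$ if $x_p\in q$, and $0$
otherwise. So $p^2=p$ and $p\andthen p^\perp=0$. For two halves $p,q$ the
conditions $x_p\in q$, $x_q\in p$ and $x_p=x_q$ are equivalent, which
gives (Fundamental). Thus Assumption~5 holds and every predicate is a
square. The two diagonals give different instruments.
\end{enumerate}
\end{exas}

\section{Conclusions and further work}

Two equations turn the effect modules of a real effectus into JB-algebras,
after completion. In separated Banach effectuses they determine the
instruments. This covers the probabilistic and quantum models
of~\cite{Jac15} with one argument. For $C^*$-algebras the remaining
invariant choices are described by kernels. Some hypothesis on the
effectus cannot be avoided, whichever equations one uses.

We have not settled the question from~\cite{WWW20} whether the
Gudder--Greechie axioms alone force a convex normal sequential effect
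algebra to come from a JB-algebra. These axioms include (First kind), so
by Theorem~\ref{JordanThm} it would suffice to construct some sequential
product on the same effect module that also satisfies (Fundamental). It
also remains to find conditions on tensors that single out $C^*$-algebras
among the JB-algebras $J(X)$, without assuming finite dimension.

\end{document}
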